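# A Banach space whose subquotients are transfinitely universal for monotone bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each countable ordinal $\xi$ we construct a reflexive space $X$ with a monotone basis such that every monotone basis is represented to order $\xi$, almost isometrically and with almost contractive projections, in every infinite-dimensional quotient of a subspace of $X$ or of $X^*$. No Banach space has this property for all $\xi$ at once.

## §1. Introduction

Maurey and Rosenthal [MR] asked whether the summing basis can be block finitely represented in every block basis of some basis. After Gowers and Maurey [GM] had found a space without unconditional basic sequences, Odell and Schlumprecht [OS2] answered this question. They built a reflexive space in which every finite monotone basis is $(1+\varepsilon)$-equivalent to a block basis of any given block basis.

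Related examples have appeared since. Argyros and Motakis constructed a space whose subspaces all admit every unconditional spreading model up to a uniform constant [AM1]. They also constructed a space whose subspaces represent every finite $1$-unconditional basis although all its spreading models are $\ell_1$ [AM2]. The spaces studied in [BCM] have, in every subspace, both $c_0$ spreading models and $\ell_1$ spreading models of a prescribed transfinite order. Ferenczi [F] obtained a space all of whose subquotients are hereditarily indecomposable. To our knowledge, the conclusion of [OS2] has not been obtained for all quotients of a space, or to arbitrary countable order.

In this paper we strengthen the theorem of [OS2] in three ways, all in one space (Theorem 3.2).

1. The conclusion holds in every subquotient of $X$ and of $X^*$. Successive vectors may even be taken from different prescribed subspaces.
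2. Finite representation is replaced by representation to any prescribed countable order.
3. The copies are $(1+\varepsilon)$-complemented.

The range of ordinals is optimal, and the conclusion cannot be made independent of the choice of equivalent norm (Proposition 3.6).

The difficulty with a quotient $Y/Z$ is that the vectors must lie in $Y$ while the functionals that norm them must vanish on $Z$. We arrange that *every* bounded block sequence of functionals has a subsequence to which the operations defining the norm can essentially be applied. This property survives the passage to subquotients. The operations are nevertheless forbidden to follow a coded sequence of functionals, and this leaves room for arbitrary monotone bases along such sequences.

Several ingredients are borrowed. The coding comes from [MR] and [GM]. Saturation under constraints comes from [OS1] and [OS2], and so does the averaging of repeated terms that produces the constant $1+\varepsilon$. Constraints on weights, and a direct estimate for subsequences in the dual, appear in [AM2]. Constraints given by well-founded trees appear in [AGM] and [AGMM], and the latter uses measures on such trees. We find averages in a quotient by James' blocking argument [J] and lift them, in the manner of [F].

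## §2. Terminology and useful facts

Scalars are real and subspaces are closed. The unit vectors of $c_{00}$ are $(e_k)$, or $(e_k^*)$ when regarded as functionals. For $0\ne x\in c_{00}$, $\min x$ and $\max x$ are the extreme points of its support, and $x<y$ means $\max x<\min y$. The restriction of $x$ to $E\subseteq\mathbb N$ is $Ex$. We write $\operatorname{co}$ and $\operatorname{aco}$ for the convex and absolutely convex hulls.

A *pair* in $X$ is $(Y,Z)$, where $Z\subseteq Y\subseteq X$ are subspaces and $\dim Y/Z=\infty$. We call $Y/Z$ a *subquotient* of $X$.

Transfinite representation is conveniently expressed by Gowers' game [G] with an ordinal clock. Let $W$ be an infinite-dimensional Banach space, $\xi=\xi_0\ge1$ an ordinal, $(u_i)$ a normalized monotone basic sequence, and $\varepsilon>0$. In round $i$, player I chooses an ordinal $\xi_i<\xi_{i-1}$ and an infinite-dimensional subspace $W_i\subseteq W$. Player II then chooses $y_i\in W_i$. The game ends after the round $n$ in which $\xi_n=0$. Player II wins if $(y_i)_1^n$ is $(1+\varepsilon)$-equivalent to $(u_i)_1^n$ and its span is $(1+\varepsilon)$-complemented in $W$.

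**Definition.** $W$ is *$\xi$-universal* if II has a winning strategy for all $(u_i)$ and $\varepsilon$.

When $\xi=\omega$, the first move of I bounds the length of the game. Larger ordinals allow I to postpone that decision. Only monotone bases can occur here, since by Mazur's lemma I can force $(y_i)$ to be almost monotone.

A family of finite subsets of $\mathbb N$ is *regular* if it contains the singletons and is hereditary, spreading and compact in $2^{\mathbb N}$. Here spreading means that moving the elements of a member to the right gives another member, called a *spread* of the first. Successive sets $E_1<\dots<E_d$ are *$\mathcal F$-admissible* if $\{\min E_i:i\le d\}\in\mathcal F$. The same term applies to vectors through their supports. If $\mathcal F$ and $\mathcal G$ are regular, the unions of $\mathcal F$-admissible sequences of members of $\mathcal G$ form a regular family $\mathcal F[\mathcal G]$, which contains both.

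A probability vector $(c_k)$ is *$(\mathcal F,\eta)$-small* on successive intervals $(E_k)$ if
$$\sum\{c_k:E_k\cap G\ne\emptyset\}\le\eta\qquad(G\in\mathcal F).$$

We use Pták's lemma [P] in the following form. If $\mathcal F$ is compact and hereditary and $\eta>0$, then every infinite subset of $\mathbb N$ carries a finitely supported probability giving mass less than $\eta$ to each member of $\mathcal F$.

**Lemma 2.1.** *For each regular $\mathcal F$ there is a regular $\mathcal F^+\supseteq\mathcal F$ with the following property. Given finite intervals $E_1<E_2<\cdots$ and $\eta>0$, there is an $\mathcal F^+$-admissible subfamily $(E_k)_{k\in F}$ carrying an $(\mathcal F,\eta)$-small probability vector.*

*Proof.* Call a nonempty finite set $A$ *rich* if it carries a probability giving mass less than $1/\min A$ to every member of $\mathcal F$. Finite supersets of rich sets are rich, a set with a rich spread is rich, and no member of $\mathcal F$ is rich. By Pták's lemma, every infinite set has a rich initial segment. Hence the empty set, together with the sets $A$ for which $A\setminus\{\max A\}$ is not rich, forms a regular family $\mathcal F^+\supseteq\mathcal F$.

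Discard finitely many intervals so that $2/\min E_1\le\eta$. Let $A$ be the shortest rich initial segment of $\{\min E_k\}$. Then $A\in\mathcal F^+$. If $G\in\mathcal F$ meets $E_{k_1}<\dots<E_{k_d}$, then $\{\min E_{k_2},\dots,\min E_{k_d}\}$ is a spread of a subset of $G$. So the probability witnessing that $A$ is rich gives these $d$ intervals total mass at most $2/\min A\le\eta$. ∎

Let $X$ be reflexive with a basis, let $(Y,Z)$ be a pair, and let $Q:X\to X/Z$ be the quotient map. A *$Y$-sequence* is a block sequence $(x_k)$ in the unit ball of $X$ with $\operatorname{dist}(x_k,Y)\to0$.

**Lemma 2.2.** *Each of the following holds after passing to a subsequence.*

a) *If $(w_k)$ is weakly null in the unit ball of $X/Z$ and $\operatorname{dist}(w_k,Y/Z)\to0$, there is a $Y$-sequence $(x_k)$ with $\|w_k-3Qx_k\|\to0$.*

b) *If $(x_k)$ is a $Y$-sequence with $\|Qx_k\|\ge a>0$, there are successive finite intervals $E_k\supseteq\operatorname{supp}x_k$ and functionals $f_k$ supported in $E_k$ such that*
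$$\|f_k\|<1,\qquad f_k(x_k)\ge a/3,\qquad \operatorname{dist}(f_k,Z^\perp)\le2^{-k}.$$

*Proof.* a) Choose $y_k\in Y$ with $\|y_k\|\le5/4$ and $\|Qy_k-w_k\|\to0$. We may assume $y_k\to y$ weakly, and then $y\in Z$. Apply the gliding hump argument to $(y_k-y)/3$.

b) Choose $g_k\in Z^\perp$ of norm one with $g_k(x_k)\ge a$. We may assume $g_k\to g$ weakly. Since $g(x_k)\to0$, suitable truncations of $\frac25(g_k-g)$ have the required properties. ∎

## §3. The construction of $X$

Fix a countable ordinal $\xi\ge1$ and an injection $\iota:[0,\xi)\to\mathbb N$ with $\iota(0)=1$. Let $\mathcal F$ consist of the sets $\{k_1<\dots<k_d\}$ for which there are ordinals $\xi>\xi_1>\dots>\xi_d$ with $\iota(\xi_i)\le k_i$. This family is regular, compactness following from König's lemma. With $\mathcal S=\{F:|F|\le\min F\}$, put
$$\mathcal G_0=\mathcal F[\mathcal S],\qquad \mathcal G_{n+1}=\mathcal G_n^+[\mathcal G_n],\qquad \theta_n=2^{-n-3}\qquad(n\ge0).$$
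Thus $\mathcal S\subseteq\mathcal G_n\subseteq\mathcal G_n^+\subseteq\mathcal G_{n+1}$.

Let $V$ be a countable dense subset of the unit ball of $C[0,1]$. A *history* is a nonempty finite sequence $\mathbf s=(h_t,j_t,v_t)_{t=1}^d$, where $h_1<\dots<h_d$ are $\mathcal G_0$-admissible rational vectors, $j_t\in\mathbb N$ and $v_t\in V$. Fix an injection $\sigma$ from the histories into the even integers with
$$\sigma(\mathbf s)>\max(j_d,\max h_d).$$
If $j=\sigma(\mathbf s)$, the *past* of $j$ is $P(j)=\{\min h_t:t\le d\}$. For all other $j$, including $0$ and $\infty$, put $P(j)=\emptyset$. Always $P(j)\in\mathcal G_0$.

We shall define subsets $B$, $A_n$ $(n\ge1)$ and $K_j$ $(1\le j\le\infty)$ of $c_{00}$ simultaneously. The definition uses the following terms.

An *atom* is a nonzero $h\in K_j$ together with its *label* $j$. A *string* is a nonempty finite sequence of atoms $h_1<\dots<h_d$ whose labels satisfy $j_{t+1}>\max h_t$. We use the same letter for a string and for the sum of its atoms. A *segment* of a string is a run of consecutive atoms.

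- A string has *level $0$* if it is $\mathcal G_0$-admissible and its sum belongs to $B$.
- A string has *level $n+1$* if it is the concatenation of a $\mathcal G_n^+$-admissible sequence $\tau_1<\dots<\tau_d$ of strings of level $n$, and there is a set $H\subseteq[1,\min\tau_1)$ such that
$$P(j)\cap[1,\max\tau_{i-1}]=H\quad\text{for every label $j$ of $\tau_i$},\quad 2\le i\le d.\tag{3.1}$$

A history $(h_t,j_t,v_t)_1^d$ is *special* if each $h_t\in K_{j_t}$, $j_1$ is odd, and $j_{t+1}=\sigma((h_u,j_u,v_u)_{u\le t})$ for $t<d$. It determines the *special functionals*
$$\tfrac12\sum_{t=1}^d\phi(v_t)h_t\qquad(\phi\in C[0,1]^*,\ \|\phi\|\le1).$$

Now let $B$, $A_n$, $K_j$ be the smallest sets satisfying these rules:

1. $K_\infty=\{\lambda e_k^*:|\lambda|\le1,\ k\in\mathbb N\}$, and $K_j=\operatorname{aco}\bigcup\{A_n:j^2\le n<(j+1)^2\}$ for finite $j$.
2. $A_n=\{\theta_n\tau:\tau\text{ is a string of level }n\}$.
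3. $B$ is the absolutely convex hull of $K_\infty$, the sets $A_n$ and the special functionals.

The rules are monotone and finitary, so these sets are obtained by iterating them from the empty sets. Let $X$ be the completion of $c_{00}$ under $\|x\|=\sup_{f\in B}f(x)$.

**Proposition 3.1.**

a) *$(e_k)$ is a normalized monotone basis of $X$, and $EB\subseteq2B$ for every interval $E$. If $f\in c_{00}$ has dual norm less than $1$, then $f\in B$.*

b) *A string of level $n$ is $\mathcal G_n$-admissible and also has level $n+1$. Its segments have norm at most $2/\theta_n$. If $f\in A_n$, then $\|f\|_\infty\le\theta_n$.*

c) *A nonzero special functional, with its zero terms deleted, is a string of level $0$ whose atoms have norm at most $1/2$.*

d) *If $j<\infty$ and $h\in K_j$ is supported in a finite interval $E$, then $h$ is a limit of rational elements of $K_j$ with support exactly $E$.*

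*Proof.* Induction on the stages of the construction shows that all coordinates have modulus at most $1$. It also shows that restricting a string, a special functional, or an element of $K_j$ or $B$ to $[1,k]$ gives zero or an object of the same kind. For special functionals this uses that $j_t$ depends only on the preceding terms.

The first sentence of a) follows. The elements of $B$ supported in $[1,k]$ form a convex set whose closure, by the bipolar theorem, is the corresponding section of the dual ball. This gives the second sentence. Parts b) and c) follow from a) and the definitions. For d), note that $\pm\theta_{j^2}e_k^*\in K_j$ for all $k$, so $K_j\cap\mathbb R^E$ is convex with nonempty interior. ∎

Our main result is the following.

**Theorem 3.2.** *The space $X$ is reflexive, and every subquotient of $X$ and of $X^*$ is $\xi$-universal.*

Reflexivity is proved in Proposition 4.4. The rest of the theorem depends on finding vectors of the following kind.

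**Definition.** Let $j\in\mathbb N$ and let $E$ be a finite interval with $\min E>j$. A vector $x$ supported in $E$ is a *$j$-vector on $E$* if

- (V1) $\|x\|\le3$;
- (V2) $|h(x)|\le2^{-j}$ whenever $h\in K_i$ and $j<i\le\infty$;
- (V3) $|\tau(x)|\le2^{-j}$ whenever $\tau$ is a segment of a string of level less than $j^2$ and all labels of $\tau$ exceed $\min E$.

Let $\tau$ be any segment of a string of level less than $j^2$. Let $h$ be its first atom with $\max h\ge\min E$, or $0$ if there is none. The earlier atoms vanish on $x$, and the later ones have labels exceeding $\min E$. Thus (V3) implies
$$|\tau(x)-h(x)|\le2^{-j}.\tag{3.2}$$

**Main Lemma 3.3.** *There is $\gamma>0$ with the following property. For every pair $(Y,Z)$ in $X$, every $j\ge4$ and every $p\in\mathbb N$, there are an interval $E$ with $\min E>p$, a $j$-vector $x$ on $E$, and a rational $h\in K_j$ with support $E$, such that*
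$$h(x)=\gamma,\qquad \operatorname{dist}(x,Y)\le2^{-j},\qquad \operatorname{dist}(h,Z^\perp)\le2^{-j}.$$

The proof is in §4. To deduce the theorem we need an upper estimate along special histories.

**Lemma 3.4.** *Let $(h_s,j_s,v_s)_{s=1}^N$ be special, with $j_1\ge4$. Suppose that $E_s=\operatorname{supp}h_s$ is an interval, that $x_s$ is a $j_s$-vector on $E_s$, and that $h_s(x_s)=\gamma$. For $y=\sum b_sx_s$ put $\Lambda=\max_d\|\sum_{s\le d}b_sv_s\|$. Then*
$$(1-3\cdot2^{-j_1})\|y\|\le\frac\gamma2\Lambda+10\max_s|b_s|.$$

*Proof.* We may assume $\max|b_s|=1$. Put $p_s=\min E_s$ and $\varepsilon_s=2^{-j_s}$. Since $(j_s)$ increases strictly, $\sum_{s>u}\varepsilon_s\le\varepsilon_u$. For an interval $I$ of indices write $y_I=\sum_{s\in I}b_sx_s$, so that $\|y_I\|\le2\|y\|$.

Call a label *foreign* if it is not in $J=\{j_1,\dots,j_N\}$. Define
$$D_u=\sup\{|h(y_I)|:I\subseteq(u,N],\ h\in K_j,\ j\text{ foreign},\ j>p_u\},\qquad D=\sum_{u=1}^ND_u.$$
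These numbers are finite.

*Claim 1. Let $\tau$ be a segment of a string of level $n$, with only foreign labels. Suppose $j_s^2>n$ for $s\in I$. Then for some atom $h$ of $\tau$ and some interval $I'$,*
$$|\tau(y_I)|\le|h(y_{I'})|+D+1.$$

Let $h^s$ be the first atom of $\tau$ with $\max h^s\ge p_s$. By (3.2), replacing $\tau(x_s)$ by $h^s(x_s)$ for all $s\in I$ makes a total error at most $1$. The indices for which $h^s$ exists split into maximal intervals $I_1<I_2<\cdots$ on which $h^s$ is constant. Let $k\ge2$ and $u=\max I_{k-1}$. The atom belonging to $I_k$ comes after $h^u$, so its label exceeds $p_u$. Its value on $y_{I_k}$ therefore has modulus at most $D_u$. The indices $u$ so obtained are distinct, and the claim follows.

*Claim 2. If $\tau$ has level $n$ and $j_s^2>n$ for $s\in I$, then*
$$|\tau(y_I)|\le4\|y\|+D+4n+1.$$

We first show by induction on $n$ that $\tau$ is a concatenation
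$$\rho_n\cdots\rho_1\,\tau_0\,\tau'.$$
Here $\tau_0$ has level $0$, $\tau'$ has only foreign labels, and no interval $[\min\rho_l,\max\rho_l]$ contains any $p_u$. The segments other than $\tau_0$ may be empty.

For $n\ge1$, write $\tau=\tau_1\cdots\tau_d$ as in (3.1). Let $i$ be the largest index for which $\tau_i$ has a label in $J$, or $i=1$ if there is none. Suppose that $i\ge2$ and that this label is $j_s$. By (3.1), the set $P(j_s)=\{p_1,\dots,p_{s-1}\}$ misses $[\min\tau_1,\max\tau_{i-1}]$. The remaining $p_u$ miss it too, because $p_s>j_s>\max\tau_{i-1}$. So we may take $\rho_n=\tau_1\cdots\tau_{i-1}$, apply the induction hypothesis to $\tau_i$, and append $\tau_{i+1}\cdots\tau_d$ to its last segment.

Each $\rho_l$ meets at most one $E_s$. Hence $|\rho_l(y_I)|\le4$ by (3.2) and (V1). Also $|\tau_0(y_I)|\le2\|y\|$, and $|\tau'(y_I)|\le2\|y\|+D+1$ by Claim 1. This proves Claim 2.

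Now let $f\in A_n$ and $j=\lfloor\sqrt n\rfloor$, and let $I$ be arbitrary. Split $I$ according as $j_s<j$, $j_s=j$ or $j_s>j$, and use (V2), (V1) and Claim 2 respectively. Put $R=(4\|y\|+D+5)/8$. Since $n2^{-n}\le2^{-j}$, we obtain after taking convex combinations
$$|h(y_I)|\le\sum_{s\in I}\varepsilon_s+3\cdot\mathbf 1_J(j)+2^{-j}R\qquad(h\in K_j).\tag{3.3}$$
By (V2) this also holds for $j=\infty$, with $2^{-\infty}=0$.

It follows that $D_u\le\varepsilon_u(1+R)$, and so $D\le2\varepsilon_1(1+R)\le1+R$. The definition of $R$ now gives $R\le\|y\|+1$. Therefore
$$D\le2\varepsilon_1\|y\|+1,\qquad |h(y_I)|\le2^{-j}\|y\|+5\quad(h\in K_j).\tag{3.4}$$

It remains to estimate a special functional $\psi=\frac12\sum_t\phi(v'_t)h'_t$, with labels $j'_t$. If all these labels are foreign, Claim 1 and (3.4) give
$$|\psi(y)|\le\tfrac12\left(\tfrac12\|y\|+5\right)+D+1\le\tfrac12\|y\|+5.$$

Otherwise let $t$ be the last index with $j'_t\in J$. Parity and the injectivity of $\sigma$ show that $j'_t=j_t$ and that the two histories agree before $t$. The terms before $t$ thus contribute at most $\gamma\Lambda/2$. By (3.4), the $t$-th term contributes at most $\frac12(\varepsilon_1\|y\|+5)$. The later terms have foreign labels exceeding $j_1$, so by Claim 1 and (3.4) they contribute at most $\frac12(\varepsilon_1\|y\|+5)+D+1$.

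Taking the supremum over the generators of $B$, we find
$$\|y\|\le\max\left\{\tfrac12\|y\|+5,\ \tfrac\gamma2\Lambda+3\varepsilon_1\|y\|+7\right\}.$$
Either alternative gives the assertion. ∎

*Proof of Theorem 3.2.* Realize $(u_i)$ isometrically in $C[0,1]$, and let $0<\eta<1/2$. Choose an integer $k\ge1/(\gamma\eta)$, an odd $j_1\ge5$ with $2^{-j_1}\le\eta/4$, and $\tilde u_i\in V$ with $\|u_i-\tilde u_i\|\le\eta2^{-i}/k$.

Consider first a more general game, in which I's move in round $i$ is $\xi_i$ together with an arbitrary pair $(Y_i,Z_i)$. Player II builds a special history, adding in round $i$ the $k$ terms with indices in $I_i=((i-1)k,ik]$. For $s\in I_i$ she takes $v_s=\tilde u_i$. She obtains $x_s,h_s,E_s$ from the Main Lemma, applied to $(Y_i,Z_i)$ and the label $j_s$ dictated by the coding. She places $E_s$ beyond all earlier intervals and beyond $\max(k,\iota(\xi_i))$. The minima of the $E_s$ then form a set in $\mathcal F[\mathcal S]=\mathcal G_0$, so the construction can always continue.

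Put
$$\tilde y_i=\frac2{\gamma k}\sum_{s\in I_i}x_s,\qquad \tilde g_i=\frac12\sum_{s\in I_i}h_s.$$
Let $y_i\in Y_i$ and $g_i\in Z_i^\perp$ be nearest points to $\tilde y_i$ and $\tilde g_i$. By the Main Lemma,
$$\sum_i\|y_i-\tilde y_i\|\le\eta,\qquad \sum_i\|g_i-\tilde g_i\|\le\eta.\tag{3.5}$$

Suppose the game ends after $n$ rounds, and let $U=[u_i]_1^n$. Define $\tilde S:U\to X$ and $\tilde T:X\to U$ by
$$\tilde Su_i=\tilde y_i,\qquad \tilde Tx=\sum_i\tilde g_i(x)u_i.$$
Then $\tilde T\tilde S=I_U$. The special functionals show that $\|\sum\tilde g_i(x)\tilde u_i\|\le\|x\|$. As $\|\tilde g_i\|\le k/2$, this gives $\|\tilde T\|\le1+\eta$.

If $\|\sum a_iu_i\|=1$, then $|a_i|\le2$. We apply Lemma 3.4 with $b_s=2a_i/(\gamma k)$ for $s\in I_i$, so that $|b_s|\le4\eta$. Each $\frac\gamma2\sum_{s\le d}b_sv_s$ is a convex combination of two consecutive partial sums of $\sum a_i\tilde u_i$. By monotonicity, $\gamma\Lambda/2\le1+2\eta$. Hence $\|\tilde S\|\le(1+42\eta)/(1-\eta)$.

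Define $S$ and $T$ in the same way from $y_i$ and $g_i$. By (3.5),
$$\|S\|,\ \|T\|\le1+O(\eta),\qquad \|TS-I_U\|=O(\eta),\tag{3.6}$$
with absolute implied constants.

Now let $W=Y/Z$ be a subquotient of $X$. A move $W_i=Y_i/Z$ determines the pair $(Y_i,Z)$, and II answers with $y_i+Z$. The range of $S$ lies in $Y$ and $T$ vanishes on $Z$. So they induce operators $S':U\to W$ and $T':W\to U$ that satisfy (3.6). For small $\eta$, the map $S'$ gives the required equivalence and $S'(T'S')^{-1}T'$ is the required projection.

By reflexivity, a subquotient of $X^*$ has the form $W=Z^\perp/Y^\perp$. A move $W_i=Z_i^\perp/Y^\perp$ determines a pair $(Y,Z_i)$. Given a normalized monotone basis $(w_i)$, player II follows the strategy above for $u_i=w_i^*/\|w_i^*\|$, and answers with $g_i/\|w_i^*\|+Y^\perp$. By monotonicity, $U^*$ is isometrically $[w_i]_1^n$, and $T^*w_i=g_i/\|w_i^*\|$. The range of $T^*$ lies in $Z^\perp$ and $S^*$ vanishes on $Y^\perp$. We conclude as before. ∎

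**Corollary 3.5.** *Let $\xi\ge\omega$, let $W$ be a subquotient of $X$ or $X^*$, and let $\varepsilon>0$.*

a) *Every finite monotone basis is $(1+\varepsilon)$-equivalent to a block basis of any given basic sequence in $W$, with span $(1+\varepsilon)$-complemented in $W$.*

b) *Every finite-dimensional normed space is $(1+\varepsilon)$-isomorphic to a $(1+\varepsilon)$-complemented subspace of $W$.*

c) *For any infinite-dimensional subspaces $W_1,\dots,W_n$ of $W$ there are nonzero $y_i\in W_i$ with $\|\sum y_i\|\ge(n-\varepsilon)\|\sum(-1)^iy_i\|$. In particular, $W$ is hereditarily indecomposable.*

*Proof.* For a), let I play tails of the basic sequence, and approximate each reply by a finite block before the next move. For c), use the summing basis.

For b) we use Pełczyński's device of repeating a basis. Extend an Auerbach system $(w_i,w_i^*)_1^d$ periodically to $i\le Nd$. Norm $\mathbb R^{Nd}$ by $\max_l\|\sum_{i\le l}a_iw_i\|$, so that its unit vectors are a normalized monotone basis. The map $w\mapsto(w_i^*(w)/N)_i$ has norm at most $1+d/N$, and $(a_i)\mapsto\sum a_iw_i$ is a left inverse of norm one. Now apply a). ∎

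The space must depend on $\xi$. Moreover, even for unconditional bases of length two, one cannot ask for the conclusion in every equivalent norm.

**Proposition 3.6.**

a) *No Banach space is $\xi$-universal for all countable $\xi$.*

b) *Every space with a basis has an equivalent norm in which the unit vector basis of $\mathbb R^2$, normed by $|(a,b)|=\max\{|a|,|b|,\frac34(|a|+|b|)\}$, is not block finitely represented.*

*Proof.* a) Suppose $W$ is such a space, and let I always play one separable subspace $W_0$. After rescaling, II's strategies show that the closed tree of finite sequences in $W_0$ satisfying
$$\tfrac12\sum|a_i|\le\Big\|\sum a_iy_i\Big\|\le2\sum|a_i|$$
has order at least $\xi$ for every countable $\xi$. A well-founded closed tree on a Polish space has countable order [B]. Hence $W_0$ contains $\ell_1$. If I now plays this subspace, II produces uniform copies of $\ell_\infty^n$ in $\ell_1$. This is impossible, since $\ell_1$ has cotype $2$.

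b) Put $\|x\|_n=\sup\sum_{i=1}^n\|E_ix\|$, the supremum being over successive intervals. The formula $N(x)^2=\sum4^{-n}\|x\|_n^2$ defines an equivalent norm. Suppose $x_k<y_k$ and $N(ax_k+by_k)\to|(a,b)|$ for all $a,b$. Passing to a subsequence, let $p_n(a,b)=\lim_k\|ax_k+by_k\|_n$. Then $\sum4^{-n}p_n^2=|\cdot|^2$.

The unit sphere of $|\cdot|$ is an octagon. On each edge the convex functions $p_n^2$ have constant weighted sum, so each is affine there. Since $p_n$ is convex, it is constant on that edge. Thus $p_n=\varphi(n)|\cdot|$, where $\varphi$ is positive and subadditive. Let $\lambda=\lim\varphi(n)/n$.

Since $|(1,\frac13)|=1$, cutting between $x_k$ and $y_k$ gives $\varphi(n+1)\ge\varphi(n)+\varphi(1)/3$. So $\lambda>0$. On the other hand, at most one of $n$ successive intervals meets both supports. With $\varphi(0)=0$ this gives
$$\tfrac32\varphi(n)=p_n(1,1)\le\max_{i+l\le n+1}(\varphi(i)+\varphi(l)).$$
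Hence $\frac32\lambda\le\lambda$, a contradiction. ∎

## §4. Proof of the Main Lemma

The argument has three steps.

*Step 1.* Every block sequence in $B$ has a subsequence whose admissible sums, multiplied by $\theta_m$, are close to a fixed multiple of $\operatorname{aco}A_m$ (Lemma 4.1). Applied near $Z^\perp$, this will give the functional $h$.

*Step 2.* We define flat vectors and build $j$-vectors from them (Lemmas 4.2 and 4.3). Together with Step 1, this proves reflexivity.

*Step 3.* Using Step 1 again, we find flat vectors near $Y$ that stay a fixed distance from $Z$ (Lemma 4.5). These will give the vector $x$.

Throughout this section $C=33$.

**Lemma 4.1.** *Let $f_k\in B$ be supported in finite intervals $E_1<E_2<\cdots$. There is an infinite $L\subseteq\mathbb N$ with the following property. If $m\ge1$, $F\subseteq L$ and $(E_k)_{k\in F}$ is $\mathcal G_{m-1}^+$-admissible, then some $h\in\operatorname{aco}A_m$, supported in $\bigcup_{k\in F}E_k$, satisfies*
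$$\Big\|\theta_m\sum_{k\in F}f_k-Ch\Big\|\le3C\theta_m.$$
*In particular, $\|\sum_{k\in F}f_k\|\le2C/\theta_m$.*

*Proof.* Let $E$ be a finite interval. Call a string $\tau$ *adapted* to $E$ if it is supported in $E$, all its labels are at least $\min E$, and the set
$$H(\tau)=P(j)\cap[1,\min E)$$
is the same for all its labels $j$. Let $\Gamma(E)$ consist of the functionals $\theta_n\tau$, where $n\ge0$ and $\tau$ is an adapted string of level $n$. This set is symmetric. We claim that
$$EB\subseteq\tfrac12EB+16\operatorname{co}\Gamma(E).\tag{4.1}$$

It suffices to consider $Ef$ for a generator $f$ of $B$. After an initial restriction we may assume $\min E\le\max f\le\max E$. If $f\in K_\infty$, then $Ef\in8\Gamma(E)$.

Suppose $f$ is special, and let $h_t$ be the first term of its history with $\max h_t\ge\min E$. This term contributes an element of $\frac12EB$. The sum of the later terms is in $2B$. The pasts of their labels all meet $[1,\min E)$ in $\{\min h_u:\min h_u<\min E\}$. Half this sum is therefore zero or an adapted string of level $0$, and (4.1) holds for $f$.

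Finally let $f=\theta_n\tau\in A_n$. Write $\tau=\tau_1\cdots\tau_d$ as in (3.1), and let $i$ be the first index with $\max\tau_i\ge\min E$. By (3.1), the string $\tau_{i+1}\cdots\tau_d$ is empty or is adapted and of level $n$. Repeating this inside $\tau_i$, we obtain
$$E\tau=E\tau_0+\tau'_1+\dots+\tau'_n,$$
where $\tau_0$ has level $0$ and each $\tau'_l$ is zero or adapted of level $l$. Since $\sum_{l\le n}\theta_n/\theta_l\le2$, this proves (4.1).

Iterating (4.1), we can write
$$f_k=r_k+\sum_{(n,\tau)}\mu_k(n,\tau)\,\theta_n\tau,\qquad \|r_k\|\le2^{-k}.\tag{4.2}$$
Here $\mu_k$ is a finitely supported positive measure of mass at most $32$ on the pairs $(n,\tau)$ with $\tau$ of level $n$ and adapted to $E_k$.

We next sort these pairs into types. Let $\nu_k$ be the image of $\mu_k$ under the map
$$(n,\tau)\longmapsto\big(n,H(\tau),P(\lfloor\sqrt n\rfloor)\big)$$
into the countable compact space $\Omega=\{0,1,\dots,\infty\}\times\mathcal G_0\times\mathcal G_0$. Passing to a subsequence, assume $\nu_k\to\nu$ weak*. For $t\in\mathbb N$ define
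$$\pi_t(n,H,H')=\begin{cases}(n,H\cap[1,t])&\text{if }n<(t+1)^2,\\ (*,H'\cap[1,t])&\text{otherwise.}\end{cases}$$

Each $\pi_t$ is locally constant with finite range. So the image measures satisfy $\pi_t\nu_k\to\pi_t\nu$ in $\ell_1$ as $k\to\infty$. For each $\omega\in\Omega$, the value $\pi_t(\omega)$ is eventually constant in $t$. So $\pi_t\nu$ converges in $\ell_1$ as $t\to\infty$, say to $a$. Choose a subsequence recursively, and relabel it as $k=0,1,\dots$, so that
$$\|\pi_{t_k}\nu_k-a\|_1\le2^{-k},\qquad\text{where } t_k=\max E_{k-1}\quad(k\ge1).$$
Let $L$ consist of its terms with $k\ge1$.

The *type* of a pair $(n,\tau)$ occurring in $f_k$ is the value of $\pi_{t_k}$ at its image in $\Omega$. Let $b(\kappa)$ be the supremum over $k\in L$ of the $\mu_k$-mass of type $\kappa$. Then
$$\sum_\kappa b(\kappa)\le\|a\|_1+\sum_{k\ge1}2^{-k}\le C.\tag{4.3}$$

Fix $m$ and $F$ as in the statement, a type $\kappa$, and a nonempty $F'\subseteq F$. For each $k\in F'$ choose a term $g_k=\theta_{n_k}\tau_k$ of type $\kappa$ occurring in $f_k$. There are two cases.

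*Case 1: $\kappa=(n,H)$.* Every label $j$ of $\tau_k$ satisfies $j>t_k$ and $P(j)\cap[1,t_k]=H$. Also $H\subseteq[1,t_k]$ for every $k\in F'$. Thus the concatenation of the $\tau_k$ is a string satisfying (3.1), and it has level $\max(n+1,m)$. Consequently $\sum g_k$ belongs to $\theta_m^{-1}\operatorname{aco}A_m$ if $n<m$, and to $2A_{n+1}\subseteq2B$ if $n\ge m$.

*Case 2: $\kappa=(*,H)$.* Regard $g_k$ as a single atom with label $j=\lfloor\sqrt{n_k}\rfloor$. It is a string of level $0$, and again $j>t_k$ and $P(j)\cap[1,t_k]=H$. So these atoms form a string of level $m$, and $\sum g_k\in\theta_m^{-1}A_m$.

The convex hull of a Minkowski sum is the sum of the convex hulls. Hence the terms of type $\kappa$ in (4.2), summed over $k\in F$, give $b(\kappa)$ times a convex combination of $0$ and of sums $\sum_{k\in F'}g_k$ of the kind just considered. Summing over $\kappa$ and using (4.3), we get
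$$\sum_{k\in F}f_k=C\theta_m^{-1}h+r,$$
where $h\in\operatorname{aco}A_m$ is supported in $\bigcup_{k\in F}E_k$ and $\|r\|\le2C+1\le3C$. ∎

Call $z\in c_{00}$ *$q$-flat* if $\|z\|\le1$ and $|f(z)|\le2\theta_n$ for all $f\in A_n$ with $n<q^2$. A $(q+1)$-flat vector is $q$-flat.

**Lemma 4.2.** *Let $x_k$ be vectors of norm at most one supported in successive intervals $E_k$. If $(c_k)$ is $(\mathcal G_{q^2},\theta_{q^2})$-small on $(E_k)$, then $\sum c_kx_k$ is $q$-flat.*

*Proof.* Let $f=\theta_n\tau\in A_n$ with $n<q^2$. The intervals $E_k$ containing the minimum of an atom of $\tau$ have total mass at most $\theta_{q^2}\le\theta_n$, and on these we use $|f(x_k)|\le1$. Every other $E_k$ meets at most one atom, so $|f(x_k)|\le\theta_n$. ∎

**Lemma 4.3.** *For $r\in\mathbb N$, let $z_r$ be an $r$-flat vector supported in $E_r$, where $E_1<E_2<\cdots$ are finite intervals. Let $L\subseteq\mathbb N$ be infinite, $j\in\mathbb N$ and $m=j^2$. Then there are $F\subseteq L$, with $(E_r)_{r\in F}$ $\mathcal G_{m-1}^+$-admissible, and a probability vector $(c_r)_{r\in F}$ such that*
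$$x=\theta_m^{-1}\sum_{r\in F}c_rz_r$$
*is a $j$-vector on the smallest interval $E$ containing $\bigcup_{r\in F}E_r$.*

*Proof.* Choose $\eta>0$ with $4\eta\theta_m^{-2}\le2^{-2j}$. Thin out $L$ so that for every $r\in L$, with successor $r'$ in $L$,
$$\min E_r>j,\qquad 2\theta_{\min E_r}\le\eta,\qquad \theta_{r'}\|z_r\|_{\ell_1}\le\eta.$$
Let $h\in K_i$ with $i$ finite. Flatness when $i<r$, and the bound $\|h\|_\infty\le\theta_{i^2}$ when $i\ge r'$, show that
$$|h(z_r)|\le2\theta_{i^2}+\eta\quad\text{unless } r\le i<r'.\tag{4.4}$$
For each $i$ there is at most one exceptional $r$.

Use Lemma 2.1 to choose $F\subseteq L$ and a $(\mathcal G_{m-1},\eta)$-small probability vector $(c_r)$. In particular $c_r\le\eta$. By (4.4),
$$|h(x)|\le\theta_m^{-1}(2\theta_{i^2}+2\eta)\le2^{j^2-i^2+1}+2^{-2j}\qquad(h\in K_i).\tag{4.5}$$
This gives (V2) for finite $i$. For $i=\infty$ use $\|x\|_\infty\le\eta/\theta_m$.

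Let $\tau$ be as in (V3). It is $\mathcal G_{m-1}$-admissible and has norm at most $\theta_m^{-1}$. Call $r\in F$ *bad* in either of the following cases:

1. $E_r$ contains the minimum of an atom of $\tau$.
2. Case 1 does not apply, but $E_r$ meets the support of an atom whose label $i$ satisfies $r\le i<r'$.

The indices in case 1 have total mass at most $\eta$. In case 2, distinct indices correspond to distinct atoms. Choosing a point of $E_r$ in the support of each such atom gives a spread of a member of $\mathcal G_{m-1}$. So these indices also have total mass at most $\eta$.

If $r$ is not bad, at most one atom meets $E_r$. Its label is finite and exceeds $\min E$. Hence $|\tau(z_r)|\le2\eta$ by (4.4). Altogether,
$$|\tau(x)|\le\theta_m^{-1}(2\eta\theta_m^{-1}+2\eta)\le2^{-j}.$$
This proves (V3), and therefore (3.2).

Finally, (4.5) and (V2) give $|f(x)|\le3$ when $f\in K_\infty$, or $f\in A_n$ with $n\ge m$. If $f\in A_n$ with $n<m$, or if $f$ is special, then (3.2) gives $|f(x)|\le\frac12\|x\|+1$. Hence $\|x\|\le3$. ∎

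**Proposition 4.4.** *$X$ is reflexive.*

*Proof.* By James' criterion it suffices to show that the basis is boundedly complete and shrinking.

Suppose $(x_k)$ is a block sequence with $\|x_k\|\ge1$ and bounded partial sums. Choose $f_k\in B$ supported in $[\min x_k,\max x_k]$ with $f_k(x_k)\ge1/3$. Since $\mathcal S\subseteq\mathcal G_0^+$, Lemma 4.1 with $m=1$ gives arbitrarily large finite sets $F$ for which $\sum_{k\in F}f_k$ is uniformly bounded. Its value at $\sum_{k\le\max F}x_k$ is at least $|F|/3$, a contradiction.

Suppose next that $x^*(x_k)\ge1$ for some $x^*\in X^*$ and some block sequence $(x_k)$ in the unit ball. Lemmas 2.1 and 4.2 give successive convex combinations $z_r$ of the $x_k$ with $z_r$ being $r$-flat. Lemma 4.3 then gives, for each $j$, a vector $x$ with $\|x\|\le3$ and $x^*(x)\ge\theta_{j^2}^{-1}$. This is again a contradiction. ∎

Now fix a pair $(Y,Z)$, and let $Q:X\to X/Z$ be the quotient map.

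**Lemma 4.5.** *For every $q$ there is a $Y$-sequence $(z_r)$ of $q$-flat vectors with $\|Qz_r\|\ge1/15$.*

*Proof.* Apply Lemma 2.2 a) to a normalized weakly null sequence in $Y/Z$, and then apply b) with $a=1/4$. We obtain a $Y$-sequence $(x_i^0)$ and functionals $f_i\in B$, supported in successive intervals $E_i$, with
$$f_i(x_i^0)\ge1/12,\qquad \operatorname{dist}(f_i,Z^\perp)\le2^{-i}.$$
Passing to a subsequence, assume that Lemma 4.1 holds with $L=\mathbb N$. Put $n=q^2$.

Say that a $Y$-sequence $(x_k)$ has *rank $l$* if there are finite sets $F_1<F_2<\cdots$ such that each $(E_i)_{i\in F_k}$ is $\mathcal G_{n+l}$-admissible and
$$g_k(x_k)\ge4^l/12,\qquad\text{where } g_k=\sum_{i\in F_k}f_i.$$
The sequence $(x_i^0)$ has rank $0$. By Lemma 4.1, $\|g_k\|\le2C/\theta_{n+l+1}$, which grows only like $2^l$. So there is a largest possible rank $l$. Choose $(x_k)$ and $(F_k)$ attaining it.

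Passing to a subsequence, we may assume that $\operatorname{supp}x_k\cup\bigcup_{i\in F_k}E_i$ lies in an interval $J_k$, where $J_1<J_2<\cdots$. By Lemmas 2.1 and 4.2 there are sets $I_1<I_2<\cdots$, with $(J_k)_{k\in I_r}$ $\mathcal G_n^+$-admissible, and $q$-flat convex combinations $z_r=\sum_{k\in I_r}c_kx_k$. These form a $Y$-sequence.

Put $F'_r=\bigcup_{k\in I_r}F_k$ and $g'_r=\sum_{i\in F'_r}f_i$. Since $\mathcal G_n^+[\mathcal G_{n+l}]\subseteq\mathcal G_{n+l+1}$, the family $(E_i)_{i\in F'_r}$ is $\mathcal G_{n+l+1}$-admissible. Thus $(g'_r)$ is bounded. Moreover $\operatorname{dist}(g'_r,Z^\perp)\to0$ and $g'_r(z_r)\ge4^l/12$.

Suppose $\|Qz_r\|<1/15$ for infinitely many $r$. Apply Lemma 2.2 a) to the corresponding vectors $15Qz_r$. Along a subsequence we get a $Y$-sequence $(x'_r)$ with $\|Q(5z_r-x'_r)\|\to0$. Then
$$\liminf_r g'_r(x'_r)\ge5\cdot4^l/12,$$
so a tail of $(x'_r)$ has rank $l+1$. This contradicts maximality. Hence a tail of $(z_r)$ has the required properties. ∎

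*Proof of the Main Lemma 3.3.* By Lemma 4.5 and diagonalization there is a $Y$-sequence $(z_r)$ such that $z_r$ is $r$-flat and $\|Qz_r\|\ge1/15$. These properties pass to subsequences. By Lemma 2.2 b) we may therefore assume that there are successive intervals $E_r\supseteq\operatorname{supp}z_r$ and $f_r\in B$ supported in $E_r$ with
$$f_r(z_r)\ge1/45,\qquad \operatorname{dist}(f_r,Z^\perp)\le2^{-r}.$$

Let $j\ge4$ and $m=j^2$. Take $L$ from Lemma 4.1. Discard finitely many of its elements so that $\min E_r>p$ and $\operatorname{dist}(z_r,Y)\le2^{-j}\theta_m$ for all $r\in L$. Lemma 4.3 gives $F\subseteq L$ and a $j$-vector
$$x=\theta_m^{-1}\sum_{r\in F}c_rz_r$$
on an interval $E$ with $\min E>p$. Clearly $\operatorname{dist}(x,Y)\le2^{-j}$.

The functional $g=\theta_m\sum_{r\in F}f_r$ satisfies $g(x)\ge1/45$ and $\operatorname{dist}(g,Z^\perp)\le\theta_m$. By Lemma 4.1 there is $h\in\operatorname{aco}A_m\subseteq K_j$, supported in $E$, with $\|g-Ch\|\le3C\theta_m$. Put $\gamma=1/(50C)$. Since $m\ge16$,
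$$h(x)\ge\frac1{45C}-9\theta_m>\gamma,\qquad \operatorname{dist}(h,Z^\perp)\le4\theta_m<2^{-j}.$$
By Proposition 3.1 d), we may take $h$ rational with support exactly $E$ while keeping the strict inequalities $h(x)>\gamma$ and $\operatorname{dist}(h,Z^\perp)<2^{-j}$. Multiplying $x$ by $\gamma/h(x)<1$ completes the proof. ∎
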